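\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\V}{\mathcal V^*}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\ot}{\,\overline{\otimes}\,}

\begin{document}
\title{Riemann surfaces, trees and the von Neumann algebras of multiplication operators on the Bergman space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:}
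In 2011, K.~Guo and H.~Huang realized the free group factors as the algebras $\V(\varphi)=\{M_\varphi,M_\varphi^*\}'$ of multiplication operators on the Bergman space. We prove a converse for arbitrary bounded holomorphic symbols: whenever $\V(\varphi)$ is a factor of type $\mathrm{II}_1$, it is an interpolated free group factor. In general, $\V(\varphi)$ is a direct sum of an injective algebra, amplified free group factors, and type III crossed products of $\cL(\mathbb F_\infty)\ot B(\ell^2)$ by groups of positive rationals. The reason is geometric. The proper components of the curve $\varphi(z)=\varphi(w)$ determine a locally compact group, and we show that this group always acts on a tree with compact open stabilizers.

\section{Introduction}

Let $L_a^2(\D)$ be the Bergman space of holomorphic functions on the unit disk $\D$ that are square integrable for area measure $dA$. Throughout, $\varphi\in H^\infty(\D)$ is nonconstant, and $M_\varphi$ is the operator $f\mapsto\varphi f$ on $L_a^2(\D)$. We write $W^*(M_\varphi)$ for the von Neumann algebra it generates and
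\[
\V(\varphi)=\{M_\varphi,M_\varphi^*\}'
\]
for the commutant of that algebra. The projections in $\V(\varphi)$ correspond to the reducing subspaces of $M_\varphi$.

\subsection{Background}

The algebra $\V(\varphi)$ has been studied along two lines.

The first concerns symbols for which it is small. For a finite Blaschke product $B$, Douglas, Sun and Zheng \cite{DSZ} found a basis of $\V(B)$ indexed by the components of the Riemann surface $B(z)=B(w)$. Douglas, Putinar and Wang \cite{DPW} proved that $\V(B)$ is abelian, and Xu \cite{Xu} describes it as the orbital algebra of the monodromy group. K.~Guo and Huang \cite{GH14,GH15} extended the method of local inverses to thin Blaschke products. Recently D.~Guo, Huang, Li and Zhao \cite{GHLZ} proved that $\V(B)=\mathbb CI$ for every thin $B$ that is essentially injective on its critical set.

The second concerns symbols for which it is large. If $\varphi$ is a covering map onto a bounded planar domain, then $\V(\varphi)$ is the group von Neumann algebra of the fundamental group of the domain \cite{GH11}. So the factors $\cL(\mathbb F_n)$, $2\le n\le\infty$, all occur. This link with the Group Factor Problem is one of the two motivations given in \cite{GHLZ}.

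In the covering case the algebra comes from a Fuchsian group, whose freeness is classical. The symmetries of a general symbol are multivalued, and its critical values may be dense in its range. Moreover, hyponormal operators generate every properly infinite von Neumann algebra on a separable space \cite{Wo}, so hyponormality of $M_\varphi$ restricts little. This leads to the following question.

\medskip
\textbf{Problem.} \emph{Which von Neumann algebras, and in particular which $\mathrm{II}_1$ factors, have the form $\V(\varphi)$?}

\subsection{Our main result}

By a \emph{free group factor} we mean one of the interpolated factors $\cL(\mathbb F_t)$, $1<t\le\infty$, of \cite{Dy,Ra}, or its tensor product with $B(\ell^2)$. These are exactly the amplifications of $\cL(\mathbb F_2)$ and $\cL(\mathbb F_\infty)$.

\begin{thm}\label{main}
For every nonconstant $\varphi\in H^\infty(\D)$,
\[
\V(\varphi)=\cM_{\rm inj}\oplus\bigoplus_{j\in J}\cM_j .
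\]
Here $\cM_{\rm inj}$ is injective or zero, $J$ is countable or empty, and each $\cM_j$ is one of the following:
\begin{itemize}
\item[\emph{(1)}] a free group factor;
\item[\emph{(2)}] a type III factor $(\cL(\mathbb F_\infty)\ot B(\ell^2))\rtimes\Lambda_j$, where $\Lambda_j$ is a nontrivial multiplicative group of positive rationals and $\lambda\in\Lambda_j$ scales the trace by $\lambda$.
\end{itemize}
\end{thm}

\begin{thm}\label{inj}
If $\V(\varphi)$ is injective, then it has a nonzero direct summand of type I.
\end{thm}

\begin{cor}\label{factors}
\begin{itemize}
\item[\emph{(1)}] If $\V(\varphi)$ is a $\mathrm{II}_1$ factor, then $\V(\varphi)\cong\cL(\mathbb F_t)$ for some $1<t\le\infty$.
\item[\emph{(2)}] The type II factors of the form $W^*(M_\varphi)$ are exactly $\cL(\mathbb F_2)\ot B(\ell^2)$ and $\cL(\mathbb F_\infty)\ot B(\ell^2)$.
\item[\emph{(3)}] No injective factor of type II or III has the form $\V(\varphi)$ or $W^*(M_\varphi)$.
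\end{itemize}
\end{cor}

Thus the covering maps of \cite{GH11} already generate every type II factor that any symbol generates. Nothing here depends on whether the two factors in (2) are isomorphic.

\subsection{The strategy for our main theorem}

Call an irreducible component of the curve $\varphi(z)=\varphi(w)$ \emph{proper} if both of its projections to $\D$ are proper maps. In Section~\ref{s2} we use these components to define a totally disconnected locally compact group $G$ and a compact open subgroup $K$. We then show that $\V(\varphi)$ is the Hecke von Neumann algebra of $(G,K)$. For a covering map $G$ is the deck group, and for a finite Blaschke product it is finite. The core of the paper is the following theorem.

\begin{thm}\label{tree}
For every nonconstant $\varphi\in H^\infty(\D)$, the group $G$ acts on a countable tree with compact open vertex stabilizers.
\end{thm}

The proof rests on one observation. The quotient of $\D$ by the proper components is a noncompact surface, so it contains many properly embedded lines. Each lift of such a line cuts $\D$ in two, and a proper component respects the side containing the origin for all but finitely many lifts. We use this twice. First it gives a tree for each compactly generated open subgroup of $G$. Then it lets us choose these trees compatibly. The second step is needed because a locally free group, such as $\mathbb Q$, need not be free. It follows the general pattern of the Stallings--Swan--Dunwoody theorem \cite{DD}, with planar topology in place of cohomology.

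Section~\ref{s3} proves Theorems~\ref{tree} and~\ref{main}. Section~\ref{s4} proves Theorem~\ref{inj} and Corollary~\ref{factors}. Section~\ref{s5} gives an example and states what is left undecided.

\section{Some preliminaries}\label{s2}

\subsection{Proper components and their group}

The irreducible components of
\[
\mathcal S_\varphi=\{(z,w)\in\D^2:\varphi(z)=\varphi(w)\}
\]
form a locally finite family. For a component $Z$, let $p_1,p_2:\widetilde Z\to\D$ be the coordinate maps on its normalization. If $Z$ is proper, they are finite branched coverings.

\begin{lem}\label{comp}
Let $Z$ and $Z'$ be proper components.
\begin{itemize}
\item[\emph{(1)}] The transpose of $Z$ is a proper component, and the composite relation $Z\circ Z'$ is a finite union of proper components.
\item[\emph{(2)}] The maps $p_1,p_2:\widetilde Z\to\D$ have finitely many critical values.
\end{itemize}
\end{lem}

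\begin{proof}
(1) The first claim is clear. The fiber product of $\widetilde Z$ and $\widetilde Z'$ over the middle coordinate has pure dimension one and is proper over each outer coordinate. Its image in $\D^2$ is $Z\circ Z'\subseteq\mathcal S_\varphi$. This gives the second claim.

(2) This is the known algebraicity of distinguished varieties \cite{AM}. Let $s_1,\dots,s_n$ be the elementary symmetric functions of the $n$ values $w$ lying over $z$, and let $s_0=1$. They are bounded and holomorphic. All these values $w$ approach the circle as $|z|\to1$. So $s_n$ is a finite Blaschke product, and $s_j=s_n\overline{s_{n-j}}$ almost everywhere on the circle. Hence $s_j\in H^2\ominus zs_nH^2$ is rational. The discriminant is therefore a nonzero rational function, and its zeros include the critical values of $p_1$. The case of $p_2$ is symmetric.
\end{proof}

By (1), the union $\cR$ of the proper components is an equivalence relation on $\D$. Let $\D_0$ be the set of $z$ for which $\varphi(z)$ is not a critical value of $\varphi$. Its complement is countable. After a conformal change of variable we assume $0\in\D_0$.

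The curve $\mathcal S_\varphi$ is smooth over $\D_0$. So a pair $(x,y)\in\cR$ with $x\in\D_0$ lies on exactly one component, which we call its \emph{color}. Let $\Omega$ be the $\cR$-class of $0$. Let $G$ be the group of color-preserving permutations of $\Omega$, with the topology of pointwise convergence, and let $K$ be the stabilizer of $0$. A point has finitely many neighbors of each color. Hence $G$ is a second countable, totally disconnected, locally compact group, and $K$ is compact and open.

\begin{lem}\label{orbital}
Every $\cR$-class in $\D_0$ is isomorphic to $\Omega$ as a colored set. The orbits of $G$ on $\Omega^2$ are the sets $Z\cap\Omega^2$ with $Z$ a proper component.
\end{lem}

\begin{proof}
A path in $\D_0$ from $x$ to $x'$ lifts uniquely to each proper component, from each point over $x$. This gives a bijection between the classes of $x$ and $x'$. It preserves colors, since a pair of lifts moves in the smooth part of $\mathcal S_\varphi$.

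Removing a countable set leaves a connected surface path connected. Applied to $\D_0$, this proves the first claim. Applied to $Z\cap\D_0^2$, it shows that any pair in $Z\cap\Omega^2$ can be carried to any other by such a bijection.
\end{proof}

The letter $\cF$ always denotes a finite set of colors closed under transposition. It generates an equivalence relation $\cR_\cF\subseteq\cR$, which is again a union of components. Let $\Omega_\cF$ be the $\cR_\cF$-class of $0$. Let $X_\cF$ be the connected, locally finite graph on $\Omega_\cF$ whose edges are the pairs with color in $\cF$. The group
\[
G_\cF=\{g\in G:g0\in\Omega_\cF\}
\]
acts transitively on the vertices of $X_\cF$. The groups $G_\cF$ are exactly the compactly generated subgroups of $G$ containing $K$, and their union is $G$.

\subsection{The Hecke algebra}

Let $\cL(G)$ be the group von Neumann algebra, with canonical unitaries $u_g$. For a compact open subgroup $L$, the average $e_L$ of the $u_g$, $g\in L$, is a projection. The next proposition extends the descriptions by local inverses in \cite{DSZ,GH11,GH14}, and its proof begins with their use of unitaries.

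\begin{prop}\label{hecke}
$\V(\varphi)\cong e_K\cL(G)e_K$.
\end{prop}

\begin{proof}
The algebra of operators on $\ell^2(\Omega)=\ell^2(G/K)$ commuting with $G$ is isomorphic to $e_K\cL(G)e_K$. It is generated by the operators attached to the double cosets of $K$. By Lemma~\ref{orbital}, it consists of the bounded matrices that are constant on colors, and it is generated by the adjacency matrices of the colors.

\textbf{Step 1.} \emph{Fibers.} For a regular value $t$, put $\hat f(t)=(f(z)/\varphi'(z))_{\varphi(z)=t}$. Change of variables identifies $L^2(\D)$ with $\int^\oplus\ell^2(\varphi^{-1}(t))\,dA(t)$. Write
\[
f_w(z)=\frac{\varphi(z)-\varphi(w)}{z-w}=\sum_{k\ge0}w^kg_k(z).
\]
The $g_k$ are bounded in $L_a^2(\D)$, so $\sum(k+1)^{-2}\|\hat g_k(t)\|^2<\infty$ for almost every $t$. For such $t$ and $\varphi(w)=t$, the series $\sum w^k\hat g_k(t)$ converges in norm to the basis vector $\delta_w$.

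Let $U\in\V(\varphi)$ be unitary. Then $\langle\varphi^jUf,\varphi^kUg\rangle=\langle\varphi^jf,\varphi^kg\rangle$ for all $j,k\ge0$. By the Stone--Weierstrass theorem,
\[
\langle\widehat{Uf}(t),\widehat{Ug}(t)\rangle=\langle\hat f(t),\hat g(t)\rangle\quad\text{a.e.}
\]
Apply this to a countable dense set that contains the $g_k$ and is invariant under $U^{\pm1}$. We obtain unitaries $U_t$ on $\ell^2(\varphi^{-1}(t))$ with $\widehat{Uf}(t)=U_t\hat f(t)$ almost everywhere, for each $f$. By linearity, each $T\in\V(\varphi)$ is given by a bounded field $(T_t)$.

If an operator $X$ on $L_a^2(\D)$ is given by a bounded field, applying the field to the series above yields
\begin{equation}\label{entry}
\langle X_t\delta_w,\delta_z\rangle=(Xf_w)(z)/\varphi'(z),\qquad z,w\in\varphi^{-1}(t),
\end{equation}
for almost every $t$. In particular the field is unique, and $T\mapsto(T_t)$ is an injective $*$-homomorphism.

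Let $a(z,w)$ be the matrix of $T_t$. By \eqref{entry} for $T$ and $T^*$, both $a$ and $\overline a$ are meromorphic on each component $Z$ of $\mathcal S_\varphi$. So $a$ is a constant $a_Z$ there.

\textbf{Step 2.} \emph{If $a_Z\ne0$, then $Z$ is proper.} Suppose $(z_k,w_k)\in Z$, with $z_k$ in a compact subset of $\D$ and $|w_k|\to1$. Put $h_k(w)=(1-|w_k|^2)/(1-\overline{w_k}w)$. Then $\operatorname{Re}h_k\ge0$, $|h_k|\le2$, $h_k(w_k)=1$, and $h_k\to0$ pointwise.

Use \eqref{entry} on the diagonal for $X=TM_{h_k}T^*$. It shows that $\sum_w|a(z,w)|^2h_k(w)$ agrees almost everywhere with a bounded holomorphic function of $z$. Its real part $\Phi_k$ is nonnegative and harmonic. Since $\sum_w|a(z,w)|^2\le\|T\|^2$, we have $\Phi_k\to0$ almost everywhere. By Harnack's inequality the convergence is locally uniform.

On the other hand, $\Phi_k(z)\ge|a_Z|^2\operatorname{Re}h_k(w)$ for almost all $(z,w)\in Z$, hence for all. So $\Phi_k(z_k)\ge|a_Z|^2$, a contradiction. The same argument for $T^*$ treats the other projection.

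\textbf{Step 3.} \emph{The isomorphism.} By Step 2, $T_t$ is a direct sum over $\cR$-classes. By Lemma~\ref{orbital}, each block is a copy of one matrix on $\Omega$ that is constant on colors.

Conversely, any bounded matrix of this kind defines a field, and so an operator on $L^2(\D)$ commuting with multiplication by $\varphi$ and $\overline\varphi$. This assignment is a normal $*$-homomorphism. It sends the adjacency matrix of $Z$ to $f\mapsto\sum_\rho(f\circ\rho)\rho'$, where $\rho$ runs over the local branches of $Z$. This operator preserves $L_a^2(\D)$, because isolated singularities are removable for square integrable holomorphic functions. Its adjoint, which belongs to the transposed color, does too. Hence $L_a^2(\D)$ reduces the whole image, and the restrictions lie in $\V(\varphi)$.
\end{proof}

\subsection{Results on trees and free products}

All trees are countable, and all actions on them are without inversions, after subdividing if necessary. We use the elementary theory in \cite{Se} freely. A von Neumann algebra is \emph{atomic} if it is a direct sum of type I factors. An amalgamated free product over $\cD$ is \emph{tracial} if its expectation onto $\cD$ preserves a faithful normal trace that is semifinite on $\cD$. We need five known results.

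\begin{itemize}
\item[(A)] (Kr\"on and M\"oller \cite{KM}.) Suppose a totally disconnected locally compact group acts vertex-transitively, with compact open stabilizers, on a connected locally finite graph that is quasi-isometric to a tree. Then it acts on a locally finite tree with compact open vertex stabilizers.

\item[(B)] (Dicks and Dunwoody \cite[II.2.20]{DD}; see also \cite{Du}.) Let a group act on a countable connected graph $X$, not necessarily locally finite, and let $n\ge1$. An \emph{$n$-cut} is a nonempty proper set of vertices joined to its complement by at most $n$ edges. There are an action on a tree $\cT$ and an equivariant map $\nu:VX\to V\cT$ such that each edge stabilizer of $\cT$ is the stabilizer of an $n$-cut, and vertices separated by an $n$-cut have different images.

\item[(C)] (Redelmeier \cite{Re}, extending Dykema \cite{Dy95}.) A tracial amalgamated free product of atomic algebras with separable preduals, over an atomic subalgebra, is the direct sum of an injective algebra and countably many free group factors.

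\item[(D)] (Ueda \cite[Theorem 4.1]{Ue}, and the classical case of two projections.) Let $\cP_1,\cP_2\ne\mathbb C$ carry faithful normal tracial states. Then $\cP_1*\cP_2$ is the direct sum of a finite-dimensional algebra, possibly zero, and a diffuse algebra. The diffuse summand has type I if $\dim\cP_1=\dim\cP_2=2$. Otherwise it is a noninjective $\mathrm{II}_1$ factor.

\item[(E)] (Boutonnet and Houdayer \cite{BH}.) Let $\cN=\cN_1*_\cD\cN_2$ be tracial with $\cD$ atomic, and let $d\in\cN_1$ be a projection of finite trace. If $\cQ\subseteq d\cN d$ is injective with unit $d$, and $\cQ\cap\cN_1$ is diffuse, then $\cQ\subseteq\cN_1$.
\end{itemize}

To reduce (E) to the unital statement, replace $\cN_1$ by $\cN_1*_\cD(\cD\ot L^\infty[0,1])$. Then add to $\cQ$ a diffuse abelian subalgebra of this algebra, with unit $1-d$, on which the trace is semifinite.

\section{Proof of our main result}\label{s3}

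\subsection{Quotient surfaces and lines}

\begin{lem}\label{quot}
\begin{itemize}
\item[\emph{(1)}] The spaces $Y_\infty=\D/\cR$ and $Y=\D/\cR_\cF$ are noncompact Riemann surfaces, and the quotient maps $\pi_\infty$ and $\pi$ are holomorphic.
\item[\emph{(2)}] Each $t\in Y$ has a disk neighborhood $V$ such that every component of $\pi^{-1}(V)$ maps properly onto $V$ and is unbranched over $V\setminus\{t\}$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Either relation is closed, and saturations of open sets are open. So the quotient is Hausdorff. Near $z_0$, write $\varphi=\varphi(z_0)+\zeta^e$ on a small coordinate disk $U=\{|\zeta|<\epsilon\}$, which is a component of $\varphi^{-1}(\varphi(U))$. On $U$ the relation is given by a group of rotations of $\zeta$, of order $k$ say. The functions $\zeta^k$ give holomorphically compatible charts. Since $\varphi$ descends to a nonconstant holomorphic function, the quotient is noncompact.

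(2) Take $t=\pi(z_0)$ and $V=\pi(U)$. By Lemma~\ref{comp}(2), we may shrink $U$ so that $V\setminus\{t\}$ contains no image of a critical value of $p_1:\widetilde Z\to\D$, for $Z\in\cF$. The component $U$ of $\pi^{-1}(V)$ has the required properties.

Suppose a component $U'$ has them. Let $Z\in\cF$, and let $W$ be a component of $p_1^{-1}(U')$. Then $\pi p_1=\pi p_2:W\to V$ is proper and unbranched off $t$. Hence $p_2(W)$ is a component of $\pi^{-1}(V)$ with the same properties. Every component is reached from $U$ in finitely many such steps.
\end{proof}

Fix $\cF$. By (2), the set $E\subset Y$ of critical values of $\pi$ is closed and discrete, and $\pi$ is a covering over $Y\setminus E$. The fiber over $t_0=\pi(0)\notin E$ is $\Omega_\cF$. The curve $\cR_\cF=\{\pi(z)=\pi(w)\}$ is smooth over $Y\setminus E$. So \emph{two lifts of a path in $Y\setminus E$ remain on one component of $\cR_\cF$}.

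A \emph{line} is a properly embedded smooth copy $\alpha$ of $\mathbb R$ in $Y$ that avoids $E\cup\{t_0\}$, together with a choice of positive normal direction. Its lifts are properly embedded lines in $\D$. Each lift maps homeomorphically onto $\alpha$ and divides $\D$ into two sides. A compact set meets only finitely many lifts.

For $x\in\pi^{-1}(\alpha)$, let $\alpha_x$ be the lift through $x$. Put $\varepsilon(x)=+$ if $0$ lies on the positive side of $\alpha_x$, and $\varepsilon(x)=-$ otherwise. For each color $Z$, fix a closed disk $D_Z\subset\D$ centered at $0$ that contains the critical values of $p_1$ and all $z$ with $(z,0)\in Z$.

\begin{lem}\label{side}
Let $Z\subseteq\cR_\cF$ be a color, and let $(x,y)\in Z$ lie over a line $\alpha$. If $\alpha_x\cap D_Z=\emptyset$, then $\varepsilon(x)=\varepsilon(y)$.
\end{lem}

\begin{proof}
Let $W$ be the side of $\alpha_x$ not containing $0$. Then $W\cup\alpha_x$ is simply connected, closed in $\D$, and disjoint from $D_Z$. So $Z$ has a holomorphic branch $\rho$ on it with $\rho(x)=y$. This map is proper and omits $0$. It sends $\alpha_x$ onto $\alpha_y$ and respects the normal directions.

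It follows that $\rho(W)\setminus\alpha_y$ is open and closed in $\D\setminus\alpha_y$. It meets the side of $\alpha_y$ having the same sign as $W$, so it contains that side. Hence that side does not contain $0$.
\end{proof}

Call a compact connected smooth subsurface $N\subset Y$ \emph{regular} if $t_0$ is interior to it, $\partial N\cap E=\emptyset$, and no component of $Y\setminus N$ is relatively compact. Every compact set lies in a regular subsurface. Finitely many points of $\partial N$ can always be joined to infinity by disjoint proper rays outside $N\cup E$. The free group
\[
\Gamma_N=\pi_1(N\setminus E,t_0)
\]
acts on $\Omega_\cF$ and preserves colors. We write this action on the left.

\subsection{Proof of Theorem \ref{tree}}

An action of an open subgroup $Q\le G$ on a tree is \emph{admissible} if the edge stabilizers are compact and open. It has \emph{compact type} if the vertex stabilizers are compact and open. A \emph{vertex subgroup} of $Q$ is a vertex stabilizer of an admissible action.

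\begin{prop}\label{fg}
Each $G_\cF$ has an action of compact type on a locally finite tree.
\end{prop}

\begin{proof}
By (A), it suffices to show that $X_\cF$ is quasi-isometric to a tree. Choose a regular $N$ containing $\pi(D_Z)$ for all $Z\in\cF$, and put $\Gamma=\Gamma_N$. Each neighbor of $0$ in $X_\cF$ lies in some $D_Z$, hence in $\Gamma0$. Since $\Gamma$ acts by automorphisms of the connected graph $X_\cF$, it is transitive.

View $N$ as a thickening of a graph $\Sigma$ made of loops at $t_0$ and arcs from $t_0$ to the points of $E\cap N$. Each edge $s$ gives a free generator $\gamma_s$ of $\Gamma$: the loop itself, or a loop that follows the arc and encircles its endpoint. Each $s$ also has a dual arc in $N$, meeting $\Sigma$ once transversally. Extend it by two rays to a line $\alpha_s$.

The graph $\widetilde\Sigma=\pi^{-1}(\Sigma)$ is connected, by transitivity. Each of its edges is crossed by a lift of some $\alpha_s$ that meets $\widetilde\Sigma$ nowhere else. So $\widetilde\Sigma$ is a tree, and the sign at the crossing tells which end of the edge is nearer to $0$. Let $\varepsilon_s(x)$ be this sign for the lift of $s$ starting at $x\in\Omega_\cF$.

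For $x\ne0$, follow the geodesic of $\widetilde\Sigma$ toward $0$ until the next point of $\Omega_\cF$, and write that point as $\sigma(x)x$. Here $\sigma(x)=\gamma_s^{\pm1}$ if we traverse a lifted loop. If we pass through a vertex over $E$, then $\sigma(x)=\gamma_s^j$ with $j\ge1$ least. Thus $\sigma(x)$ is determined by the signs
\[
\varepsilon_s(x),\ \varepsilon_s(\gamma_s^{-1}x)\quad(s\text{ a loop}),\qquad
\varepsilon_s(\gamma_s^jx),\ j\ge0\quad(s\text{ an arc}).
\]
By Lemma~\ref{side}, $\varepsilon_s(x)=\varepsilon_s(y)$ for all but finitely many edges $(x,y)$ of $X_\cF$. When $s$ is an arc, $\gamma_s$ has finite orbits by Lemma~\ref{quot}. Therefore $\sigma(x)=\sigma(y)$ outside a finite set of exceptional edges. We include the edges at $0$ in this set.

Define $w:\Omega_\cF\to\Gamma$ by $w(0)=1$ and $w(x)=w(\sigma(x)x)\sigma(x)$. Then $w(x)x=0$. For a nonexceptional edge $(x,y)$, with $\sigma=\sigma(x)=\sigma(y)$,
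\[
w(y)w(x)^{-1}=w(\sigma y)w(\sigma x)^{-1}.
\]
The pair $(\sigma x,\sigma y)$ is again an edge, and $\sigma x$ is nearer to $0$ in $\widetilde\Sigma$. Repeating, we reach an exceptional edge. So $w(y)w(x)^{-1}$ takes finitely many values on the edges of $X_\cF$.

Thus $w$ is Lipschitz for the right invariant word metric on $\Gamma$. Its left inverse $\gamma\mapsto\gamma^{-1}0$ is also Lipschitz, because $\Gamma$ acts on $X_\cF$ by isometries. Hence $w$ is a quasi-isometric embedding in the Cayley tree of $\Gamma$. Since $X_\cF$ is connected, the image is within bounded distance of the subtree it spans.
\end{proof}

The point of the next proposition is that $\cF_1$ does not depend on $\cF$.

\begin{prop}\label{uniform}
For each $\cF_0$ there is $\cF_1\supseteq\cF_0$ such that, for every $\cF\supseteq\cF_1$, the group $G_\cF$ has a vertex subgroup $P$ with
\[
G_{\cF_0}\le P\le G_{\cF_1}.
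\]
\end{prop}

\begin{proof}
\textbf{Step 1.} \emph{Choice of $\cF_1$.} Let $D\subset\D$ be a closed disk centered at $0$ containing $D_Z$ for $Z\in\cF_0$. Choose a compact connected subsurface $N_\infty\subset Y_\infty$ with $\pi_\infty(D)$ in its interior and no relatively compact complementary component. Arrange that its boundary avoids the countable set $\pi_\infty(\D\setminus\D_0)$. Take an open disk $D'$ with $D\subset D'\Subset\D$ and $N_\infty\subset\pi_\infty(D')$. Let $\cF_1$ be the set of colors meeting $D'\times D'$. It is finite and contains $\cF_0$.

Let $\cF\supseteq\cF_1$, with quotient map $\pi:\D\to Y$. The natural holomorphic map $\kappa:Y\to Y_\infty$ is injective on $\pi(D')$. So $N_\infty$ has a copy $N\subset\pi(D')$, and $\pi(D)\subset N$.

This copy is regular. Indeed, suppose $W$ were a relatively compact component of $Y\setminus N$. Then $\kappa(W)$ would be open and relatively compact, with boundary in $\partial N_\infty$. It would meet a component of $Y_\infty\setminus N_\infty$, and hence contain it. This is impossible.

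We also have
\begin{equation}\label{inside}
\Gamma_N0\subseteq\Omega_{\cF_1}.
\end{equation}
To see this, cut a loop in $N\setminus E$ into short arcs that lift to $D'$. Points of $D'$ with the same image are $\cR_{\cF_1}$-equivalent, and this equivalence is preserved under lifting of paths. So the lift starting at $0$ is equivalent to each short lift in turn, and its endpoint is equivalent to $0$.

\textbf{Step 2.} \emph{Cuts.} Attach one proper ray to each boundary circle of $N$, with the rays disjoint and avoiding $E$. Let $N^+$ be a closed thickening of the union, so thin that it contains no further point of $E$. Its boundary consists of finitely many lines $\alpha_i$, disjoint from $N$. Give them the outward normal direction.

For a path $\beta$ in $Y\setminus E$ from $t_0$ to some $\alpha_i$, let $\beta y$ denote the endpoint of its lift from $y$. Put
\[
S_\beta=\{y\in\Omega_\cF:\varepsilon(\beta y)=+\}.
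\]
By Lemma~\ref{side}, if an edge $(y,y')$ of color $Z$ leaves $S_\beta$, then the lift of $\alpha_i$ through $\beta y$ meets $D_Z$. Hence at most $n$ edges of $X_\cF$ leave $S_\beta$, with $n$ independent of $\beta$. None has color in $\cF_0$, since $\alpha_i$ misses $\pi(D)$.

We claim that each $x\in\Omega_\cF\setminus\Gamma_N0$ is separated from $0$ by some $S_\beta$. The components $C_x$ and $C_0$ of $\pi^{-1}(N^+)$ containing $x$ and $0$ are distinct. Take a path from $x$ to $0$, and let $x'\in\partial C_x$ be its last point in $C_x$. Then $\varepsilon(x')=+$. Join $x$ to $x'$ in $C_x\setminus\pi^{-1}(E)$, and let $\beta$ be the projection of this path. Then $x\in S_\beta$. The lift of $\beta$ from $0$ ends on a boundary line of $C_0$, and $0$ is on the inner side of that line. So $0\notin S_\beta$.

\textbf{Step 3.} \emph{The splitting.} Contract the edges of $X_\cF$ with color in $\cF_0$, keeping multiple edges. The new graph has vertex set $G_\cF/G_{\cF_0}$, and the separating sets above are $n$-cuts in it. Apply (B).

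The stabilizer of a cut permutes its finite nonempty set of boundary edges, and contains the pointwise stabilizer of their endpoints in $\Omega_\cF$. So it is compact and open, and the action given by (B) is admissible. Let $P$ be the stabilizer of $\nu(G_{\cF_0})$. It contains $G_{\cF_0}$. If $g\in P$, no $S_\beta$ separates $g0$ from $0$. By Step 2 and \eqref{inside}, $g\in G_{\cF_1}$.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem \ref{tree}.}}]
We use three standard facts about open subgroups $P\le Q$ of $G$.
\begin{itemize}
\item[(i)] A vertex subgroup of $Q$ is a vertex subgroup of every intermediate group.
\item[(ii)] A vertex subgroup of a vertex subgroup of $Q$ is a vertex subgroup of $Q$.
\item[(iii)] Suppose $Q$ has an action of compact type and $P$ is a vertex subgroup. Then every $P$-tree of compact type embeds equivariantly in a $Q$-tree of compact type, with no change in the stabilizers of its vertices.
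\end{itemize}
Fact (i) follows by restricting the action. For the others, note that in an admissible $Q$-tree we can equivariantly replace the vertices $v$ by admissible $Q_v$-trees. Each incident edge is reattached at a vertex fixed by its compact stabilizer. This gives (ii). For (iii), use the given tree at the vertex belonging to $P$. At the other orbits, use the restriction to $Q_v$ of a $Q$-action of compact type.

\textbf{Claim.} \emph{Each $G_{\cF_0}$ lies in a compactly generated subgroup that is a vertex subgroup of every $G_\cF$ containing it.}

We use the finiteness argument familiar from Takahasi's theorem on free groups. Take $\cF_1$ from Proposition~\ref{uniform} and a $G_{\cF_1}$-tree $\cT_1$ from Proposition~\ref{fg}. Choose a finite subtree $F$ so large that the compact set
\[
\Theta=\{g\in G_{\cF_1}:gF\cap F\ne\emptyset\}
\]
contains a generating set of $G_{\cF_0}$.

For $\cF\supseteq\cF_1$, take $P$ from Proposition~\ref{uniform}, and let $P'$ be generated by $P\cap\Theta$. Then $P'\supseteq G_{\cF_0}$. Also $P'$ is the stabilizer in $P$ of the component of the subforest $PF$ containing $F$. Collapsing the components of $PF$ in $\cT_1$ shows that $P'$ is a vertex subgroup of $P$. By (ii), it is one of $G_\cF$.

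The set $\Theta$ meets finitely many cosets of $K$, and $P\supseteq K$. So there are only finitely many possibilities for $P'$ as $\cF$ varies. One of them occurs infinitely often along an increasing sequence of sets $\cF$ exhausting the colors. By (i), it proves the claim.

The claim gives compactly generated groups $K\le P_1\le P_2\le\cdots$ with union $G$, each a vertex subgroup of the next. By Proposition~\ref{fg} and (iii), they have nested trees of compact type, in which the stabilizer of a vertex never changes after the vertex appears. The union of these trees is the required $G$-tree.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The next lemma is the groupoid form of the Bass--Serre normal form theorem.

\begin{lem}\label{afp}
Let $H$ be an open unimodular subgroup of $G$. Then $\cL(H)$ is the direct sum of an injective algebra and countably many free group factors.
\end{lem}

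\begin{proof}
Let $H$ act on the tree of Theorem~\ref{tree}. If the tree is a point, then $H$ is compact and $\cL(H)$ is atomic. Otherwise, consider \emph{flags}, that is, pairs of a vertex and an incident edge. Choose representatives $f_i$, $i\in I$, of the $H$-orbits of flags. In $\cN=\cL(H)\ot B(\ell^2(I))$, put $u(h,i,j)=u_h\otimes e_{ij}$.

Let $\cA$, $\cB$ and $\cD$ be generated by those $u(h,i,j)$ for which $f_i$ and $hf_j$ have the same vertex, have the same edge, and are equal, respectively. Each is a direct sum of amplified von Neumann algebras of compact groups, and so is atomic. The Plancherel trace gives a trace on $\cN$ that is semifinite on $\cD$. The corresponding expectation onto $\cD$ kills $u(h,i,j)$ unless $f_i=hf_j$.

Since the tree is connected, $\cA$ and $\cB$ generate $\cN$. Consider a product
\[
u(h_1,i_0,i_1)\cdots u(h_k,i_{k-1},i_k)=u(h_1\cdots h_k,i_0,i_k)
\]
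whose factors lie alternately in $\cA\setminus\cD$ and $\cB\setminus\cD$. The flags $f_{i_0},h_1f_{i_1},h_1h_2f_{i_2},\dots$ are the successive edges of a path without backtracking in the barycentric subdivision. So the first and last differ, and the product has expectation zero. The generators outside $\cD$ span weakly dense subspaces of the kernels of the expectation in $\cA$ and $\cB$. Hence $\cN=\cA*_\cD\cB$, and (C) applies.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem \ref{main}.}}]
Put $\cM=e_K\cL(G)e_K\cong\V(\varphi)$. The modular function $\Delta$ of $G$ takes rational values, since they are ratios of indices of compact open subgroups. Put
\[
\Lambda=\Delta(G),\qquad G_0=\ker\Delta,\qquad\cM_0=e_K\cL(G_0)e_K .
\]
The group $G_0$ is open and unimodular, and it contains every compact subgroup of $G$.

The Plancherel weight restricts to a multiple of a faithful state on $\cM$. Its modular group multiplies $e_Ku_ge_K$ by $\Delta(g)^{it}$. So the modular group extends to an action of the compact dual $\widehat\Lambda$ of the discrete group $\Lambda$, with fixed point algebra $\cM_0$. Put $\widetilde\cM=\cM\rtimes\widehat\Lambda$. By the theory of almost periodic states \cite{Co}:
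\begin{itemize}
\item the unit of $\widetilde\cM$ is a sum of projections whose corners are isomorphic to $\cM_0$;
\item $\widetilde\cM$ is semifinite, and under the dual action $\lambda\in\Lambda$ scales its trace by $\lambda$;
\item $\widetilde\cM\rtimes\Lambda\cong\cM\ot B(\ell^2(\Lambda))$.
\end{itemize}
By the first property and Lemma~\ref{afp}, $\widetilde\cM$ is the direct sum of an injective algebra and countably many free group factors. The abelian group $\Lambda$ preserves the injective summand, whose crossed product is injective. It permutes the other summands. The orbit of a summand $\cN_j$ with stabilizer $\Lambda_j$ contributes an amplification of $\cN_j\rtimes\Lambda_j$.

If $\Lambda_j$ is trivial, this is a free group factor. Otherwise it is a type III factor, because the action scales the trace. In that case $\cN_j\cong\cL(\mathbb F_t)\ot B(\ell^2)$, and $\cL(\mathbb F_t)$ is isomorphic to its amplification by some $\lambda\ne1$. If $t<\infty$, this says $\cL(\mathbb F_t)\cong\cL(\mathbb F_{1+(t-1)/\lambda^2})$. R\u adulescu's dichotomy \cite{Ra} states that the factors $\cL(\mathbb F_t)$, $1<t\le\infty$, are either all isomorphic or pairwise nonisomorphic. So we may take $t=\infty$ in any case. Passing to the corner $\cM$ completes the proof.
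\end{proof}

\section{Injectivity and factors of type II}\label{s4}

We keep the notation $\cM$, $\cM_0$, $\widetilde\cM$, $G_0$ and $\Lambda$. Free products of corners were used by Houdayer and Raum \cite{HR} to study noninjectivity for groups acting on trees. Here we must also show that the diffuse part of such a product is seen by $e_K$.

\begin{lem}\label{seen}
Let $H_1*_LH_2$ be an open subgroup of $G_0$, with $L$ compact open and $H_1\ne L\ne H_2$. Then the algebras $\cP_i=e_L\cL(H_i)e_L$ generate their free product $\cP$. The unit $d$ of its diffuse summand satisfies $de_K\ne0$. If $\cM_0$ is injective, then $\dim\cP_1=\dim\cP_2=2$, and in particular $H_1$ and $H_2$ are compact.
\end{lem}

\begin{proof}
The algebras $\cL(H_i)$ are free over $\cL(L)$, in which $e_L$ is central and minimal. So the $\cP_i$ are free. The dimension of $\cP_i$ is the number of double cosets of $L$ in $H_i$, which is at least two.

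If $de_K=0$, then $\cP e_K$ is finite-dimensional by (D). Choose $h_i\in H_i\setminus L$. The element $(e_Lu_{h_1}e_Lu_{h_2}e_L)^ne_K$ is convolution by a nonnegative continuous function of compact support that is positive at $(h_1h_2)^n$. These powers leave every compact set. So the functions cannot span a finite-dimensional space, and $de_K\ne0$.

Let $z$ be the central support of $e_K$ in $\cL(G_0)$. If $\cM_0$ is injective, so is $\cL(G_0)z$. Then its nonzero finite subalgebra $\cP dz$ is injective. By (D), both dimensions equal two.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem \ref{inj}.}}]
Suppose $\cM$ is injective. Then so is $\cM_0$. Let $\cT$ be the tree of Theorem~\ref{tree}.

\textbf{Case I.} \emph{Every element of $G_0$ fixes a vertex.} Then either $G_0$ is compact, or it fixes a unique end and is an increasing union of compact open subgroups.

We first show that $\cM_0$ is abelian, by the argument of \cite{DPW}. If $G_\cF\le G_0$, then $\Omega_\cF$ is finite, so $\pi:\D\to Y$ is proper. The free group $\pi_1(Y)$ is then finite, hence trivial. Since $Y$ carries a nonconstant bounded holomorphic function, it is a disk, and $\pi$ is a finite Blaschke product. A loop near the boundary permutes $\Omega_\cF$ in one cycle and preserves colors. So the adjacency matrices of the colors in $\cF$ commute. Hence $\cM_0$ is abelian, and $\widetilde\cM$ has type I.

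If $\Lambda$ is trivial, then $\cM=\cM_0$ and we are done. Otherwise $G_0$ is noncompact, and $G$ fixes the same end because $G_0$ is normal. The kernel of the Busemann homomorphism $G\to\mathbb Z$ at this end consists of elements that fix vertices, so it lies in $G_0$. Thus $\Lambda$ is cyclic, with a generator $\lambda<1$.

Let $\theta$ be the corresponding automorphism of $\widetilde\cM$. Define a $\sigma$-finite measure on the center by $\mu(c)=\operatorname{Tr}(ce)$, where $e$ is any abelian projection of central support one. Then $\mu\circ\theta=\lambda\mu$. So $\sum_{n\ge0}\mu(\theta^nc)<\infty$ whenever $\mu(c)<\infty$. By the Borel--Cantelli lemma, $\theta$ is dissipative on the center and has a fundamental domain there. Hence $\widetilde\cM\rtimes\Lambda$, and with it $\cM$, has type I.

\textbf{Case II.} \emph{Some element of $G_0$ fixes no vertex.} Let $\cT_0$ be the minimal $G_0$-invariant subtree. Collapse all but one orbit of its edges. This writes $G_0$ as a nontrivial amalgam or an HNN extension over a compact open subgroup.

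In the HNN case, the two associated subgroups have equal Haar measure. So either both equal the base group or neither does. If neither does, the kernel of the natural map $G_0\to\mathbb Z$ is an infinite chain of nontrivial amalgams. It is then an amalgam of two noncompact groups, contrary to Lemma~\ref{seen}. We are left with two possibilities:
\begin{itemize}
\item[(a)] $G_0=C\rtimes\mathbb Z$ with $C$ compact;
\item[(b)] $G_0=H_1*_LH_2$ with $\dim\cP_1=\dim\cP_2=2$.
\end{itemize}
In both, $G_0$ is compactly generated, so it has finitely many orbits of vertices in $\cT_0$. The group $G$ preserves $\cT_0$, and its vertex stabilizers lie in $G_0$. So $\Lambda\cong G/G_0$ permutes these orbits freely. Thus $\Lambda$ is finite, hence trivial, and $G=G_0$.

In (a), $\cL(G)$ is the crossed product of an atomic algebra by $\mathbb Z$, and so has type I.

In (b), put $\cD=\cL(L)$ and $\cA_i=\cP_i\oplus(1-e_L)\cD$. The algebras $\cA_i$ are atomic, and
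\[
\cL(G)=\cL(H_1)*_{\cA_1}\bigl(\cN_0*_{\cA_2}\cL(H_2)\bigr),\qquad
\cN_0=\cA_1*_\cD\cA_2=\cP\oplus(1-e_L)\cD .
\]
Take $d$ and $z$ as in Lemma~\ref{seen} and its proof. The algebra
\[
\cQ=\cP d(1-z)\oplus d\cL(G)dz
\]
is injective and contains the diffuse algebra $\cP d$. Two applications of (E) give $\cQ\subseteq d\cN_0d=\cP d$, which is a finite algebra of type I. So the nonzero corner $d\cL(G)dz$ of $\cL(G)z$ has type I. Since $e_K$ has central support $z$, the algebra $\cM$ has a nonzero type I summand.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Corollary \ref{factors}.}}]
Injectivity and the types I, II and III pass to commutants. So Theorem~\ref{inj} gives (3). With Theorem~\ref{main}, it follows that $\V(\varphi)$ is a free group factor whenever it is a type II factor. This gives (1).

The operator $M_\varphi$ is hyponormal and not normal, so it lies in no finite factor. Hence a type II factor $W^*(M_\varphi)$ is infinite, and is anti-isomorphic to $\V(\varphi)\ot B(\ell^2)$. The latter is one of the two algebras in (2), and each of these is anti-isomorphic to itself. Both occur by \cite{GH11}: take covering maps onto bounded domains with fundamental groups $\mathbb F_2$ and $\mathbb F_\infty$.
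\end{proof}

\section{An example beyond Fuchsian groups}\label{s5}

\begin{exam}
The group $G$ need not be discrete or unimodular.
\end{exam}

Let $B$ be a finite Blaschke product of order $n\ge2$ whose Denjoy--Wolff point lies on the circle and has derivative less than one. Valiron's theorem gives a holomorphic map $h$ from $\D$ to the right half-plane with $h\circ B=ch$ for some $c>1$; see \cite{Cow}. Then
\[
\varphi=\exp\bigl(2\pi i\log h/\log c\bigr)
\]
is bounded and nonconstant, and $\varphi\circ B=\varphi$. The graph of $B$ is a proper component whose projections have degrees $1$ and $n$. So $n\in\Delta(G)$.

\medskip
Three matters are not settled here. Theorem~\ref{main} does not identify the trace-scaling actions, and we do not know whether the type III summands are always free Araki--Woods factors. When $\V(\varphi)$ is not a factor, we have not shown that its whole injective summand has type I. Finally, we have not determined which parameters $t$ and which groups $\Lambda_j$ occur.

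\end{document}
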